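\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\pa}{\partial}
\newcommand{\Hp}{\mathbb{H}^{\perp}}
\newcommand{\Lag}{\Lambda^{c}}
\newcommand{\good}{\cW\text{-}\mathsf{good}}
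\newcommand{\Omod}{\Omega\text{-}\mathsf{mod}}
\newcommand{\sHom}{\underline{\mathcal{H}om}}
\newcommand{\RHom}{\mathbb{R}\mathrm{Hom}}
\newcommand{\Lot}{\otimes^{\mathbb{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Supp}{Supp}

\title[Euler Operators and Koszul Duality]{Euler Operators and Koszul Duality on Bionic Symplectic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellamy, Dodd, McGerty and Nevins describe the derived category of deformation-quantization modules on a bionic symplectic variety through the dg endomorphisms of a holonomic local generator. We give a short proof of this equivalence that uses no derived direct images, no duality and no induction over cells. It rests on an elementary nonvanishing theorem for Euler operators in the Weyl algebra. Our generator differs from the original one, which already fails to generate on $\C^2$.
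\end{abstract}

\maketitle

\section{Introduction}

A coherent $\mathcal D$-module on a smooth variety can be recovered from its de Rham complex, viewed as a dg module over differential forms \cite{Kap}. The de Rham algebra lives on the zero section of the cotangent bundle, so a category attached to a symplectic variety is thereby described by data on a Lagrangian. Bellamy, Dodd, McGerty and Nevins \cite{Bionic} extend this picture to many of the symplectic varieties of geometric representation theory.

Let $\X$ be a smooth connected complex symplectic variety. A $\Gm$-action on $\X$ is \emph{elliptic} if the symplectic form has weight $\ell>0$ and every orbit has a limit as $t\to\infty$. The variety is \emph{bionic} if it also has a commuting Hamiltonian $\Gm$-action, and the two actions have the same finite fixed locus. The attracting set of the Hamiltonian action is then a Lagrangian $\Lag$.

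Fix an equivariant deformation quantization $\cW$ of $\X$, and let $\good$ be the category of good right $\cW$-modules, equivariant for the elliptic action. A bounded complex $\cE$ of locally free good modules gives a sheaf of dg algebras and a functor to its dg modules:
\[
\Omega=\sHom_{\cW}(\cE,\cE)^{\Gm},\qquad G(\sM)=\sHom_{\cW}(\cE,\sM)^{\Gm}.
\]
We prove the main theorem of \cite{Bionic}, which is Theorem~1.1 there.

\begin{thm}\label{thm:main}
Let $\X$ be bionic, and suppose that good $\cW$-modules have bounded locally free resolutions. There is a holonomic $\cW$-module $\cL$ such that, for any such resolution $\cE$ of $\cL$, the sheaf $\Omega$ is cohomologically supported on a Lagrangian $\Lambda\supset\Lag$ and $G$ induces an equivalence
\[
D^b(\good)\xrightarrow{\ \sim\ }D(\Omod)
\]
with the derived category of coherent dg $\Omega$-modules.
\end{thm}

The Hamiltonian action is needed only to define $\Lag$. The equivalence holds for every elliptic action with finitely many fixed points.

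\subsection{The choice of generator}
By Morita theory, the content of the theorem is that $G$ kills no nonzero object. The generator of \cite{Bionic} is assembled from one simple module on each cell of $\Lag$. That choice has to be changed.

\begin{example}\label{ex:plane}
Let $\X=\C^2$, with coordinates $x,\xi$ of elliptic weights $(1,1)$ and Hamiltonian weights $(1,-1)$. Then $\hbar$ has weight one and $[\xi,x]=\hbar^2$. The generator of \cite{Bionic} is $\cW/\xi\cW$, which is resolved by $\cE=[\cW\xrightarrow{\xi}\cW]$. Consider the nonzero equivariant module
\[
\sM=\cW/(\xi-\hbar)\cW\cong\cO_{\{\xi=0\}}(\!(\hbar)\!).
\]
On it, $\xi$ acts by the invertible operator $\hbar(1-\hbar\, d/dx)$. Hence $\sHom_\cW(\cE,\sM)$ and $G(\sM)$ are acyclic.
\end{example}

This contradicts \cite[Theorem~4.12]{Bionic}. The first step in the proof of that theorem takes the elliptic action on a cell $T^*V$ to be the scaling of the fibers, whereas on a bionic variety the fixed points are isolated. Section~\ref{sec:weyl} supplies a generator for isolated fixed points.

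Our module $\cL$ is usually not supported on $\Lag$. We make no claim about the supplementary Theorems~1.3 and~1.4 of \cite{Bionic}, which concern sheafification over $\Lambda$ and the equality $\Lambda=\Lag$ for symplectic resolutions. Example~\ref{ex:plane} also affects the proof given there for the latter.

\subsection{Comparison with earlier work}
The argument of \cite{Bionic}, the only one known to us, is an induction over cells. It requires that derived direct images preserve holonomicity, that duality commutes with Hamiltonian reduction, and that a certain left adjoint exists on pro-objects. We need none of this. Given a complex, we look at its top cohomology near a cell that is open in its support. It then does not matter how the generator is extended away from that cell, and what remains is a question about one module over the Weyl algebra.

Like \cite{Bionic}, we start from the description of modules on a cell in \cite{BDMN}. The Morita argument, and the use of one summand of $\cL$ for each cell, come from \cite[\S4]{Bionic}. Proposition~\ref{prop:ends} is modeled on the finiteness criteria of Bieri--Strebel \cite{BS} and Ranicki \cite{Ran}. Proposition~\ref{prop:test} combines the generic-point argument behind \cite[2.1.6]{BD} with truncation at an extreme integer root of a $b$-function, as in \cite{OT}.

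\subsection{Conventions}
From now on $\Gm$ acts by the elliptic action, and ``stable'' means $\Gm$-stable. We have $\cW=\cA[\hbar^{-1}]$, where $\cA$ quantizes $\cO_\X$. As in \cite{Bionic}, a root of the deformation parameter has been adjoined so that $\hbar$ has weight one. A $\cW$-module is \emph{good} if it has a coherent equivariant $\cA$-lattice.

Sheaves of invariants, such as $\Omega$, live on the space $\X_{\mathrm{Eq}}$ whose open sets are the stable open subsets of $\X$. A right dg $\Omega$-module is \emph{coherent} if its underlying graded module is locally finitely presented. The category $D(\Omod)$ is the homotopy category of such modules, modulo the acyclic ones.

\section{Modules on Coisotropic Cells}

\subsection{Background on $\cW$-modules}\label{sec:background}
We use the following standard facts; see \cite[\S3]{BDMN}. Stable affine open sets $V$ form a basis of $\X_{\mathrm{Eq}}$, by Sumihiro's theorem. On such a $V$, taking sections identifies good modules with finitely generated equivariant $\cW(V)$-modules, and locally free modules give projective ones. Good modules have no higher \v{C}ech cohomology for finite affine covers of $V$. Invariants form a functorial direct summand of the sections. Since $\hbar$ is a unit of weight one, they also generate.

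\begin{lemma}\label{lem:sections}
Let $\sM$ be a bounded complex of good modules. Then $G(\sM)$ is acyclic if and only if the complex
\[
\Gamma(V,G(\sM))=\Hom_{\cW(V)}(\cE(V),\sM(V))^{\Gm}
\]
is acyclic for every stable affine open set $V$. In particular, $G$ preserves acyclicity.
\end{lemma}

\begin{proof}
On $V$, each term of $G(\sM)$ is a summand of the sheaf of invariants of a good module. It therefore has no higher \v{C}ech cohomology for finite stable affine covers of stable affine subsets of $V$. By Cartan's criterion it is $\Gamma(V,-)$-acyclic, which gives the first claim. The second follows because the terms of $\cE(V)$ are projective.
\end{proof}

\subsection{Reduction to the Weyl algebra}\label{sec:cells}
The attracting sets $C_1,\dots,C_d$ of the fixed points partition $\X$ into smooth coisotropic cells. They can be numbered so that each $\X_r=C_1\cup\dots\cup C_r$ is open \cite[\S2]{BDMN}. For each $r$, choose a stable affine open set $U_r\subset\X_r$ containing the fixed point of $C_r$ and no other. Then $C_r$ is a closed subset of $U_r$.

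Fix $r$ and drop it from the notation. The coisotropic reduction $S$ of $C$ is a symplectic vector space, say of dimension $2n$, whose coordinates have positive weights. Put $A=\cA(U)$. Let $\widehat A$ be its completion along $C$, and let $J_C\subset A$ be the right ideal generated by the homogeneous elements of negative weight. We quote the following from \cite[\S2.6, Corollary~3.33 and \S4, especially 4.9--4.15, 4.21 and 4.33]{BDMN}, in the version for right modules.

\begin{thm}[\cite{BDMN}]\label{thm:cell}\mbox{}
\begin{enumerate}
\item The algebra $\widehat A$ is flat over $A$. It is equivariantly isomorphic to the completed tensor product of a quantization $B$ of $\cO(S)$ with a completed Weyl algebra on generators $u_j,v_j$, where $[u_j,v_j]=\hbar^\ell$. Moreover,
\[
A/J_C\cong\widehat A\Big/\sum_j u_j\widehat A=B[v]^\wedge,
\]
where $\wedge$ denotes $\hbar$-adic completion.
\item The filtered algebra $D=B[\hbar^{-1}]^{\Gm}$, with $\gr D=\cO(S)$, is the $n$th Weyl algebra. Its generators $x_i,\pa_i$ lift homogeneous Darboux coordinates on $S$.
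\item Let $\cQ=\cW_U/J_C\cW_U$. Then $\Hp(M)=M\otimes_D\cQ$ is an exact equivalence from finitely generated right $D$-modules to good $\cW_U$-modules supported on $C$. It preserves holonomicity.
\item Every holonomic module on $\X_r$ extends to a holonomic module on $\X$.
\end{enumerate}
\end{thm}

Let $f\in\cO(S)$ be nonzero and homogeneous. Let $B_f$ be the induced quantization of $\cO(S)[f^{-1}]$, and put $D_f=B_f[\hbar^{-1}]^{\Gm}$. Thus $D_f\supset D$ is a complete filtered ring with $\gr D_f=(\gr D)[f^{-1}]$. Lift $f$, viewed as a function on $C$, to a homogeneous function $\tilde f$ on $U$, and put $U_f=\{\tilde f\neq0\}$.

\begin{lemma}\label{lem:reduce}
For finitely generated right $D$-modules $L$ and $M$,
\[
\RHom_{\cW(U)}\big(\Hp(L)(U),\Hp(M)(U_f)\big)^{\Gm}\cong\RHom_D(L,M\Lot_D D_f).
\]
\end{lemma}

\begin{proof}
Take finite projective resolutions of $L$ and $M$. Since $\Hp$ is exact, it suffices to show that $\RHom_{\cW(U)}(\cQ(U),\cQ(U_f))^{\Gm}$ is the $D$-bimodule $D_f$, placed in degree zero.

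Modulo $\hbar^k$, the module $A/J_C$ is killed by the $k$th power of the kernel of $A\to\cO(C)$. Modulo that power, a lift of $\tilde f$ to $A$ and a lift of $f$ to $B$ differ by an element of a nilpotent ideal. Inverting one is therefore the same as inverting the other, and $\cQ(U_f)=B_f[v]^\wedge[\hbar^{-1}]$.

This is an $\widehat A$-module. By flatness, the $\RHom$ in question is computed by the Koszul complex of the $u_j$ acting on it. As $u_j$ acts by $-\hbar^\ell\pa/\pa v_j$, the Poincar\'e lemma shows that the cohomology is $B_f[\hbar^{-1}]$ in degree zero. Now take invariants.
\end{proof}

\section{A Test Module over the Weyl Algebra}\label{sec:weyl}

\subsection{Euler operators}
Let $a_i,b_i>0$ be the weights of $x_i,\pa_i\in D$. Put
\[
\theta_i^0=x_i\pa_i,\qquad\theta_i^1=(x_i-1)(\pa_i-1),\qquad
\Xi=\Big\{\lambda\in[-1,0]:\lambda\prod_i a_ib_i\in\Z\Big\},
\]
and define
\begin{equation}\label{eq:L}
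L=\bigoplus_{\epsilon\in\{0,1\}^n}\ \bigoplus_{\lambda\in\Xi^n}D\Big/\sum_i(\theta_i^{\epsilon_i}-\lambda_i)D .
\end{equation}
This module is supported on the coordinate Lagrangians of $S$, so it is holonomic. Each summand has a Koszul resolution. Hence, for any right $D$-module $Z$, we have $\Ext^q_D(L,Z)=0$ for $q>n$, and
\begin{equation}\label{eq:top}
\Ext^n_D(L,Z)=\bigoplus_{\epsilon,\lambda}Z\Big/\sum_iZ(\theta_i^{\epsilon_i}-\lambda_i).
\end{equation}

\begin{thm}\label{thm:weyl}
For every nonzero finitely generated right $D$-module $M$, there is a homogeneous $f$ such that $\Ext^n_D(L,M\otimes_DD_f)\neq0$.
\end{thm}

The group in question is right exact in $M$. We may thus assume that $M=D/J$ for a proper right ideal $J$.

\begin{lemma}\label{lem:torus}
There is an $\epsilon$ such that $J\cap\C[\theta_1^{\epsilon_1},\dots,\theta_n^{\epsilon_n}]=0$.
\end{lemma}

\begin{proof}
Consider first a nonzero right module over the first Weyl algebra over a field $K\supset\C$. We claim that it cannot be torsion over both $K[\theta^0]$ and $K[\theta^1]$.

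Suppose that it is. We may assume that $K$ is algebraically closed and, passing to a summand, that the eigenvalues of $\theta^0$ lie in one coset of $\Z$. Decompose an eigenvector of $\theta^1=\theta^0-x-\pa+1$ into generalized eigenvectors of $\theta^0$. Right multiplication by $\pa$ raises the eigenvalue of $\theta^0$ by one, and $x$ lowers it by one. So the highest component is killed by $\pa$, and hence has eigenvalue $-1$. The lowest is killed by $x$, and hence has eigenvalue $0$. This is absurd.

By the claim, $M\otimes_{\C[\theta_1^{\epsilon_1}]}\C(\theta_1^{\epsilon_1})\neq0$ for some $\epsilon_1$. Apply the claim to this module in the second variable, with $K=\C(\theta_1^{\epsilon_1})$, and continue. We obtain $\epsilon$ such that $M$ is not torsion over $\C[\theta^\epsilon]$. The torsion elements form a $D$-submodule, so the generator of $M$ is not torsion.
\end{proof}

Translating $x_i$ and $\pa_i$ preserves the filtration. We rename the generators so that the operators just chosen are $\theta_i=x_i\pa_i$; only these will be used below.

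For $\alpha\in\Z^n$, let $e_\alpha$ be the product over $i$ of $x_i^{\alpha_i}$ if $\alpha_i\ge0$, and of $\pa_i^{-\alpha_i}$ if $\alpha_i<0$. Then $D=\bigoplus_\alpha\C[\theta]e_\alpha$ is a $\Z^n$-grading, and $r(\theta)e_\alpha=e_\alpha r(\theta+\alpha)$. If $\alpha$ and $\beta$ lie in a common closed orthant, then $e_\alpha e_\beta=e_{\alpha+\beta}$. Let $\cP\subset\C[\theta]$ be the set of polynomials with no zero in $\Z^n$.

\begin{defn}
A \emph{gauge} is a function $\nu(\alpha)=\sum_i\nu_i(\alpha_i)$, where each $\nu_i$ is one of the three functions
\[
k\mapsto a_ik,\qquad k\mapsto -b_ik,\qquad k\mapsto\max(a_ik,-b_ik).
\]
It defines a ring filtration $F_kD=\bigoplus_{\nu(\alpha)\le k}\C[\theta]e_\alpha$. We call $M=D/J$ \emph{$\nu$-small} if $J$ meets $\cP+F_{-1}D$.
\end{defn}

\begin{prop}\label{prop:ends}
If $M$ is $\nu$-small for all $2^n$ linear gauges $\nu$, then $J\cap\C[\theta]\ne0$.
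\end{prop}

\begin{prop}\label{prop:test}
If $M$ fails to be $\nu$-small for some linear gauge $\nu$, then there are a homogeneous $f$ and a $\lambda\in\Xi^n$ such that
\[
M\otimes_D\Big(D_f\Big/\sum_iD_f(\theta_i-\lambda_i)\Big)\neq0 .
\]
\end{prop}

In view of \eqref{eq:top}, Theorem~\ref{thm:weyl} follows at once from Lemma~\ref{lem:torus} and these two propositions.

\subsection{Proof of Proposition~\ref{prop:ends}}
Let $\nu$ be a gauge with $\nu_1(k)=\max(a_1k,-b_1k)$. Let $\nu^+$ and $\nu^-$ be obtained by replacing $\nu_1$ with $a_1k$ and $-b_1k$. We show that if $M$ is small for both $\nu^\pm$, then it is small for $\nu$. Applying this to each coordinate in turn, we reach the gauge in which every $\nu_i$ is a maximum. For that gauge $F_{-1}D=0$, so $J$ meets $\cP$, as required.

The multiplicative set $\cP$ is stable under integer translations. We can therefore invert it, obtaining $D'=\bigoplus_\alpha Re_\alpha$ with $R=\cP^{-1}\C[\theta]$. Put $M'=D'/JD'$, and let $F,F^\pm$ be the filtrations induced by $\nu,\nu^\pm$. Then $M$ is $\nu$-small if and only if the generator $1$ of $M'$ lies in $F_{-1}M'$. This in turn means that $M'=F_kM'$ for all $k$. The same applies to $\nu^\pm$. Write
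\[
N=\gr^FM'=\gr^FD'/I .
\]

\smallskip\noindent\emph{Step 1: a filtration of $N$.}
We have $1+Q\in JD'$ for some $Q\in F^+_{-1}D'$. For large $m$, the element $Qx_1^m$ involves only $e_\alpha$ with $\alpha_1\ge0$, and on these $\nu=\nu^+$. So the leading term of $(1+Q)x_1^m$ is $x_1^m$, and $x_1^m\in I$. Likewise $\pa_1^m\in I$ for large $m$.

Order $\Z^n$ by $\sum_i|\alpha_i|$, breaking ties lexicographically. Let $\fa_\alpha\subset R$ be the ideal of those $r$ for which $I$ contains an element $re_\alpha+\sum_{\gamma<\alpha}r_\gamma e_\gamma$. Then $N$ is the union of an increasing sequence of right $R$-submodules, starting from zero, with successive quotients $(R/\fa_\alpha)e_\alpha$. We call these quotients the \emph{layers}. By the previous paragraph, they vanish for $|\alpha_1|$ large.

If $\alpha$ and $\beta$ lie in a common closed orthant, right multiplication by $e_\beta$ gives $\fa_\alpha\subset\fa_{\alpha+\beta}$. The $\fa_\alpha$ from one orthant are thus the components of a multigraded ideal of the Noetherian ring $R[z_1,\dots,z_n]$. It follows that only finitely many distinct ideals $\fa_\alpha$ occur.

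Each $R/\fa_\alpha$ is Noetherian, so $\theta_1$ has finitely many eigenvalues on it. Right multiplication by $\theta_1-j$ on $(R/\fa_\alpha)e_\alpha$ multiplies the coefficient by $\theta_1-\alpha_1-j$. We conclude that, for all sufficiently large integers $j$, the operator $\theta_1-j$ is injective on every layer, and hence on $N$.

\smallskip\noindent\emph{Step 2: surjectivity.}
We have $F^+_kD'\subset F_kD'+D'\pa_1$ and $F^-_kD'\subset F_kD'+D'x_1$. Therefore
\begin{equation}\label{eq:dense}
M'=F_kM'+M'g\quad\text{for all }k
\end{equation}
holds for $g=\pa_1$ and $g=x_1$. It then holds for any product of these. For $j\geq 0$ it also holds for $g=\theta_1-j$, which divides $x_1^{j+1}\pa_1^{j+1}$.

Take $j$ large. Given $w\in F_kM'$, write $w\equiv w'(\theta_1-j)$ modulo $F_{k-1}M'$. Injectivity on $N$ forces $w'\in F_kM'$. So $\theta_1-j$ is surjective on $N$. In the same way, injectivity on the layers now forces surjectivity on each layer.

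The layers are cyclic, so each is killed by an element of the multiplicative set $1+(\theta_1-j)R$. The same is then true of each element of $N$. Consequently, for any $u\in M'$ and any $k$, there is an $r\in1+(\theta_1-j)R$ with $ur\in F_kM'$.

\smallskip\noindent\emph{Step 3: translation.}
Fix $p\in\Z^n$, and take $j=p_1+m$ with $m$ large. By \eqref{eq:dense}, we can write $1=ux_1^m+w$ in $M'$ with $w\in F_{-1}M'$. By Step~2, there is an $r\in1+(\theta_1-j)R$ with $ur\in F_{-1-ma_1}M'$. Put $r'=r(\theta_1+m,\theta_2,\dots,\theta_n)$. Then
\[
r'(p)=1,\qquad 1\cdot r'=urx_1^m+wr'\in F_{-1}M'.
\]
So the ideal $\{r'\in R:1\cdot r'\in F_{-1}M'\}$ is generated by finitely many polynomials with no common zero in $\Z^n$. Since $\C$ is uncountable, some linear combination of them lies in $\cP$, and is thus a unit of $R$. Hence $1\in F_{-1}M'$. \qed

\subsection{Proof of Proposition~\ref{prop:test}}
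Replacing $(x_i,\pa_i)$ by $(\pa_i,-x_i)$ exchanges $a_i$ and $b_i$ and replaces $\theta_i$ by $-1-\theta_i$. This preserves $\cP$ and $\Xi$. We may therefore assume that $\nu(\alpha)=\sum a_i\alpha_i$.

Grade $D$ by $\nu$, so that $\gr^FD=D$, and put $s=\sum a_i\theta_i$. The graded $D$-module $N=\gr^FM$ is generated by the class $v$ of $1$. Our hypothesis says that no element of $\cP$ kills $v$.

For a graded left $D$-module $T$, let $\widehat T$ be the module of formal sums $\sum_{k\le k_0}\tau_k$ with $\tau_k\in T_k$. Let $f\in\C[x]$ be homogeneous, and let $\lambda\in\Xi^n$ be such that $x_i$ divides $f$ whenever $\lambda_i\neq0$. Write $\cO_{f,\lambda}$ for the completion, in this sense, of $x^\lambda\C[x,f^{-1}]$.

Comparing associated graded rings shows that $D_f$ is the completion of $D[f^{-1}]$ for the filtration by the weights $a_i,b_i$. An operator of weight at most $k$ raises degrees in $\cO_{f,\lambda}$ by at most $k$. So $\cO_{f,\lambda}$ is a $D_f$-module generated by $x^\lambda$, and hence a quotient of $D_f/\sum D_f(\theta_i-\lambda_i)$. It thus suffices to find $f$ and $\lambda$ with $M\otimes_D\cO_{f,\lambda}\ne0$. We use the following criterion.

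\begin{lemma}\label{lem:lift}
Suppose that $N\otimes_DT$ is nonzero in degree $k$, and that $\Tor_1^D(N,T)$ vanishes in all degrees greater than $k$. Then $M\otimes_D\widehat T\neq0$.
\end{lemma}

\begin{proof}
The Rees ring of $F$ is Noetherian. Resolving the Rees module of $M$ gives a complex $P_2\to P_1\to P_0=D$ of filtered free modules of finite rank which begins a resolution of $M$, and whose associated graded begins a resolution of $N$.

Take $\tau\in T_k$ with nonzero image in $N\otimes_DT$, and suppose that $\tau=du$ with $u\in P_1\otimes_D\widehat T$. If $u$ has degree greater than $k$, its leading term is a cycle in $\gr P_1\otimes_DT$. That cycle is a boundary, so we can lower the degree of $u$ without changing $du$. After finitely many steps $u$ has degree at most $k$. Taking components of degree $k$ now shows that $\tau$ maps to zero in $N\otimes_DT$, a contradiction.
\end{proof}

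We also use Kashiwara's lemma \cite[Theorem~1.6.1]{HTT}: a right module $Z$ over a Weyl algebra $\C\langle y,\pa_y\rangle$ on which the $y_j$ act locally finitely is a direct sum of delta modules at points. In particular, $Z\Lot\C[y]$ is concentrated in degree zero, and is nonzero if $Z\ne0$.

For each $i$, introduce coordinates $t$ and $y_j$, for $j\ne i$, by
\[
x_i=t^{a_i},\qquad x_j=t^{a_j}y_j .
\]
They define a finite \'etale cover of $\{x_i\neq0\}$. Its ring of differential operators is $D^{(i)}=\bigoplus_k D_y[s]\,t^k$, where $D_y=\C\langle y,\pa_y\rangle$ and $s=t\pa_t$. This ring is flat over $D$. Let $N_i$ be the degree zero part of $N\otimes_DD^{(i)}$, a cyclic $D_y[s]$-module. For any left $D_y$-module $\Delta$, the degree $k$ part of $N\Lot_D\Delta[t^{\pm1}]$ is
\begin{equation}\label{eq:cone}
\big[N_i\xrightarrow{\ s-k\ }N_i\big]\Lot_{D_y}\Delta .
\end{equation}

\smallskip\noindent\emph{Case 1: for some $i$ and some $k\in\Z$, the operator $s-k$ is not bijective on $N_i$.}
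Write $N_i=N'\otimes_K\C$, where $N'$ is a cyclic module defined over a countable subfield $K\subset\C$. For a set $\sigma$ of indices other than $i$, put
\[
N'_\sigma=N'\otimes_{K[y_\sigma]}K(y_\sigma).
\]
This is a Noetherian module over the corresponding localized algebra, in which $s$ is central. Choose $\sigma$ maximal such that some $s-k$, with $k\in\Z$, is not bijective on $N'_\sigma$. For $j\notin\sigma\cup\{i\}$, maximality shows that the kernel and cokernel of every $s-k$ on $N'_\sigma$ are torsion over $K(y_\sigma)[y_j]$.

Choose $c_j\in\C$, for $j\in\sigma$, algebraically independent over $K$. Put $T=\Delta[t^{\pm1}]$, where
\[
\Delta=\bigotimes_{j\in\sigma}\frac{\C[y_j,(y_j-c_j)^{-1}]}{\C[y_j]}\ \otimes\bigotimes_{j\notin\sigma\cup\{i\}}\C[y_j].
\]
Tensoring with the factors indexed by $\sigma$ is the flat base change $K[y_\sigma]\to\C$, $y_j\mapsto c_j$. It turns $N_i$ into $N'_\sigma\otimes_{K(y_\sigma)}\C$. For the other factors, Kashiwara's lemma applies to the kernel and cokernel of $s-k$. So \eqref{eq:cone} gives
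\begin{align*}
(N\otimes_DT)_k\neq0&\iff s-k\text{ is not surjective on }N'_\sigma,\\
\Tor_1^D(N,T)_k\neq0&\iff s-k\text{ is not injective on }N'_\sigma.
\end{align*}
Since $N'_\sigma$ is Noetherian, only finitely many $s-k$ fail to be injective, and these also fail to be surjective. Take the largest such $k$. If there is none, take any $k$ for which $s-k$ is not bijective. Lemma~\ref{lem:lift} now gives $M\otimes_D\widehat T\ne0$.

Put $g=\prod_{j\in\sigma}(y_j^{a_i}-c_j^{a_i})$. Taking polar parts at the $c_j$ defines a surjection $\C[y,g^{-1}]\to\Delta$. Hence $\widehat T$ is a quotient of the $D$-module
\[
\C[y,g^{-1}](\!(t^{-1})\!)=\bigoplus_{m=0}^{a_i-1}x_i^{-m/a_i}\,\cO_{f,0},
\qquad f=x_i\prod_{j\in\sigma}\big(x_j^{a_i}-c_j^{a_i}x_i^{a_j}\big).
\]
Each summand has the form $\cO_{f,\lambda}$, and one of them has nonzero tensor product with $M$.

\smallskip\noindent\emph{Case 2: every $s-k$, with $k\in\Z$, is bijective on every $N_i$.}
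By generic freeness, applied to the associated graded of a good filtration as in \cite{Qui}, the module $N_i[h^{-1}]$ is free over $\C[s,h^{-1}]$ for some nonzero $h\in\C[s]$. An integer $k$ with $h(k)\neq0$ shows that this free module is zero. So the generator of $N_i$ is killed by a nonzero polynomial in $s$, from which we may cancel all factors $s-k$ with $k\in\Z$.

Let $b$ be the product of these polynomials over $i$. Then $b(s)\in\cP$, so $vb(s)\neq0$. On the other hand, $vb(s)$ vanishes in each $N[x_i^{-1}]$, because the covers are faithfully flat. Thus $N^0=vb(s)D$ is a nonzero module supported at the origin.

Every element of $N/N^0$ is killed by a product of integer translates of $b(s)$. Hence the Ore set generated by the $s-k$, for $k\in\Z$, acts invertibly on $N/N^0$. As $\C[x]$ is torsion for this Ore set, $(N/N^0)\Lot_D\C[x]=0$. Kashiwara's lemma for $N^0$ then gives $\Tor_1^D(N,\C[x])=0$ and $N\otimes_D\C[x]\neq0$. So Lemma~\ref{lem:lift} applies to $T=\C[x]$, for which $\widehat T=\cO_{1,0}$. \qed

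\section{Koszul Duality and Local Generators}

\subsection{$\Omega$-modules}
Let $\cE$ be a nonzero bounded complex of locally free good modules. Write $\beta\colon\X\to\X_{\mathrm{Eq}}$ for the natural map, and put $F(\sN)=\beta^{-1}\sN\otimes_{\beta^{-1}\Omega}\cE$.

\begin{lemma}\label{lem:morita}
The dg functors $G$ and $F$ are inverse equivalences between bounded complexes of good $\cW$-modules and coherent dg $\Omega$-modules.
\end{lemma}

\begin{proof}
We may forget the differentials in checking that the functors take values in these categories and that the natural maps $\sN\to GF(\sN)$ and $FG(\sM)\to\sM$ are isomorphisms. On graded modules, $G$ is exact and $F$ is right exact. They exchange $\cE$ and $\Omega$, and the natural maps are isomorphisms on these two objects.

By definition, $\sN$ is locally the cokernel of a map between finite sums of shifts of $\Omega$. Since $\X$ is connected, some term of $\cE$ has positive rank everywhere. On a stable affine open set, invariant generators of its dual give a split surjection from a finite sum of copies of that term onto $\cW$. So $\sM$ is locally the cokernel of a map between finite sums of shifts of $\cE$. It follows that $G(\sM)$ is coherent, that $F(\sN)$ is bounded and locally good, and that both natural maps are isomorphisms.

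Finally, a locally good module is good, because lattices can be patched over a finite stable cover. Indeed, let $\sM_1,\sM_2$ be lattices on stable open sets $V_1,V_2$. After rescaling, $\hbar^k\sM_2\subset\sM_1\subset\sM_2$ on $V_1\cap V_2$. Replace $\sM_2$ by the subsheaf of sections that lie in $\sM_1$ on the overlap. This is the preimage of a coherent submodule of $\sM_2/\hbar^k\sM_2$, so it is a lattice, and it glues to $\sM_1$.
\end{proof}

\subsection{Existence of a local generator}
For each cell $C_r$, let $L_r$ be the module \eqref{eq:L} over its Weyl algebra. The holonomic module $\Hp(L_r)$ on $U_r$ is supported on $C_r$, which is closed in $\X_r$. Extend it by zero to $\X_r$. Then choose any holonomic extension $\cL_r$ to $\X$, using Theorem~\ref{thm:cell}(4). Put
\[
\cL=\cL_1\oplus\dots\oplus\cL_d,
\]
and let $\cE$ be a bounded locally free resolution of $\cL$.

\begin{thm}\label{thm:generator}
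Let $\sM$ be a bounded complex of good $\cW$-modules. If $G(\sM)$ is acyclic, then so is $\sM$.
\end{thm}

\begin{proof}
Suppose that $\sM$ is not acyclic. Take the least $r$ such that $C_r$ meets the support of its cohomology, and put $U=U_r$. On $U$, all cohomology sheaves of $\sM$ are supported on $C_r$. They therefore have the form $\Hp(M^p)$, by Theorem~\ref{thm:cell}(3). Let $q$ be the largest index with $M^q\neq0$, and choose $f$ for $M^q$ as in Theorem~\ref{thm:weyl}.

Each complex $\RHom_D(L_r,M^p\Lot_DD_f)$ has cohomology in degrees at most $n$. By Lemma~\ref{lem:reduce} and the truncation triangles of $\sM$,
\[
H^{n+q}\,\RHom_{\cW(U)}\big(\cL_r(U),\sM(U_f)\big)^{\Gm}\cong\Ext^n_D(L_r,M^q\otimes_DD_f)\neq0 .
\]
Since $\cE(U)$ is a projective resolution of $\cL(U)$, this group is a summand of the cohomology of
\[
\Hom_{\cW(U)}(\cE(U),\sM(U_f))^{\Gm}=\Gamma(U_f,G(\sM)).
\]
By Lemma~\ref{lem:sections}, $G(\sM)$ is not acyclic.
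\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:morita}, $G$ is an equivalence of homotopy categories. It preserves acyclicity by Lemma~\ref{lem:sections} and reflects it by Theorem~\ref{thm:generator}. It therefore induces an equivalence of derived categories. Outside the Lagrangian $\Lambda=\Supp\cL\cup\Lag$, the complex $\cE$ is acyclic, and hence so is $\Omega=G(\cE)$.
\end{proof}

\begin{remark}
The unbounded version \cite[Theorem~1.2]{Bionic} follows formally. On passing to ind-objects, Lemma~\ref{lem:morita} identifies the homotopy category of complexes in $\operatorname{Ind}(\good)$ with that of $\operatorname{Ind}(\Omod)$. The exotic derived category is defined by killing those $\sN$ for which $F(\sN)$ is acyclic, so it is equivalent to $D(\operatorname{Ind}(\good))$. The latter contains $D^b(\good)$ as a full subcategory \cite[\S5]{BDMN}, and Theorem~\ref{thm:main} identifies this subcategory with $D(\Omod)$.
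\end{remark}

\end{document}
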